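\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, ytableau, enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\ytableausetup{mathmode, boxsize=1.2em, centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\IGLT}{\mathrm{IGLT}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Bot}{\mathsf{Bot}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\sfread}{\mathsf{read}}
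\newcommand{\sfB}{\mathsf{B}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\tyd}{\mathtt{yd}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}

\title[Commutation classes and genomic Schur functions]
{Commutation classes and the $0$-Hecke modules \\ for genomic Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Yoo realized each homogeneous component of the genomic Schur function
$U_\lambda$ as the quasisymmetric characteristic of a $0$-Hecke module spanned
by increasing gapless tableaux. They decomposed this module into weak Bruhat
interval modules and found the projective cover of every summand. In this paper,
we give a short proof of all of these results. We show that the summands are
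indexed by commutation classes, where two sets of equal entries commute when one
lies strictly southwest of the other. A single induction then gives the source
and sink tableaux, the interval, and the action. The $0$-Hecke relations follow
as a consequence, and the projective cover is obtained by counting
one-dimensional quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In their work on the $K$-theory of Grassmannians, Pechenik and Yong \cite{PY}
attached to each partition $\lambda$ a symmetric function $U_\lambda$, the
\emph{genomic Schur function}. It need not be Schur-positive, but Pechenik
\cite{Pec} expanded it positively in fundamental quasisymmetric functions: its
component of degree $m$ is
\begin{equation}\label{eq:U}
U_{\lambda;m} = \sum_{T \in \IGLT(\lambda)_m} F_{\comp(\Des(T))},
\end{equation}
a sum over the increasing gapless tableaux of shape $\lambda$ with largest entry
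$m$.

Under the quasisymmetric characteristic $\ch$ of Duchamp, Krob, Leclerc, and
Thibon \cite{DKLT}, the functions $F_\alpha$ of degree $m$ correspond to the
irreducible modules of the $0$-Hecke algebra $H_m(0)$. An expansion such as
\eqref{eq:U} therefore calls for a module. Many modules found in this way are
direct sums of the \emph{weak Bruhat interval modules} $\sfB(\sigma,\rho)$ of
Jung, Kim, Lee, and Oh \cite{JKLO}. For genomic Schur functions, Kim and Yoo
defined operators $\pi_i$ on $\C\,\IGLT(\lambda)_m$ and a partition
$\calE_{\lambda;m}$ of $\IGLT(\lambda)_m$ into classes, and proved the following
theorem. All of its terms are defined below.

\begin{theorem}[Kim--Yoo \cite{KY}]\label{thm:main}
Let $\lambda \vdash n$, $1 \le m \le n$, and $E \in \calE_{\lambda;m}$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The operators $\pi_i$ make $\C\,\IGLT(\lambda)_m$ an $H_m(0)$-module
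$\bfG_{\lambda;m}$ with $\ch([\bfG_{\lambda;m}]) = U_{\lambda;m}$. Each class
$E$ spans a submodule $\bfG_E$, and $\bfG_{\lambda;m}$ is the direct sum of
these submodules.
\item The class $E$ has exactly one source tableau $T_E$ and exactly one sink
tableau $T'_E$.
\item The standardized reading word $\sfread$ is a poset isomorphism from
$(E,\preceq_E)$ onto $[\sfread(T_E),\sfread(T'_E)]_L$, and it extends linearly
to an isomorphism $\bfG_E \cong \sfB(\sfread(T_E),\sfread(T'_E))$.
\item The map $\eta\colon \bfP_{\bal_E} \to \bfG_E$ is a projective cover, and
$\bfP_{\bal_E}$ is isomorphic to a weak Bruhat interval module.
\end{enumerate}
\end{theorem}

The proof in \cite{KY} checks the $0$-Hecke relations case by case and builds
$T_E$ and $T'_E$ with six algorithms that extend lattice paths, order them, and
fill the regions between them. It then analyzes the reading word by further
arguments on paths and descents, and derives (4) from a membership criterion for
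the radical adapted from \cite{CKNO}. Bardwell and Searles \cite{BS} found a
type-independent method for computing such projective covers, but we know of no
other proof of (1)--(3). More recently, Kim settled the two-row conjecture of
\cite{KY} in \cite{Kim1}, and in \cite{Kim2} carried out the program of
\cite{KY} for stable Grothendieck polynomials, again verifying the relations by
cases and constructing the extremal tableaux by an algorithm.

The purpose of this paper is to prove Theorem~\ref{thm:main}, for the same
classes and the same maps, without these constructions. No result of \cite{KY}
is used. We rely only on standard facts about the weak order and about
projective $H_m(0)$-modules, which are stated in Section~\ref{sec:prelim}.

In Section~\ref{sec:blocks}, we view a tableau as an ordering of its
\emph{blocks}, the sets of boxes that share an entry. We write $A \ll B$ when
the block $A$ is strictly southwest of the block $B$. The lattice paths of
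\cite{KY} appear in just one proof, which shows that a class consists of all
reorderings that reverse only $\ll$-comparable pairs (Lemma~\ref{lem:class}).

In Section~\ref{sec:source}, we use the transitivity of $\ll$ to compare a
source tableau with any other member of its class (Lemma~\ref{lem:key}). This is
the only induction in the paper, and it gives (2).

In Section~\ref{sec:interval}, the same lemma shows that $\sfread$ maps $E$ onto
an interval and carries the operators $\pi_i$ to those of $\sfB(\sigma,\rho)$.
This proves (3), and (1) follows with no relations to check.

In Section~\ref{sec:cover}, we prove (4) by exhibiting as many irreducible
quotients of $\bfG_E$ as $\bfP_{\bal_E}$ has indecomposable summands. The last
section contains two remarks on the scope of the method.

Several ideas come from earlier work. Commutation classes go back to Cartier and
Foata \cite{CF}, and their normal forms were studied by Anisimov and Knuth
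\cite{AK}. When the commuting letters are the comparable elements of a poset, it
is known that each class has a unique minimal and a unique maximal word; see
\cite[Section~2.1]{Kas}, which follows work of Foata and Randrianarivony.
Lemma~\ref{lem:key}(1) is a form of that principle. Bj\"orner and Wachs
\cite{BW} characterized the sets of linear extensions that are weak order
intervals, and Choi, Kim, and Oh \cite{CKO} applied this to $0$-Hecke modules;
Theorem~\ref{thm:source} is a statement of the same kind. The description of
projective covers by right descent sets is in the spirit of \cite{BS}. What we
add is the identification of the Kim--Yoo classes with commutation classes, and
the observation that one induction also controls their descents.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda \vdash n$ and $1 \le m \le n$. We write $[a,b]$ for an
interval of integers, and $I^{\mathrm c}$ for the complement of a subset $I$ of
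$[1,m-1]$.

\subsection{The left weak Bruhat order}

Permutations $\gamma \in \SG_m$ are written in one-line notation, so $s_i\gamma$
is obtained by exchanging the values $i$ and $i+1$. Put
\begin{align*}
\Inv(\gamma) &:= \{(p,q) \mid p<q,\ \gamma(p)>\gamma(q)\},\\
\Des_R(\gamma) &:= \{p \mid \gamma(p)>\gamma(p+1)\},\\
\Des_L(\gamma) &:= \{i \mid \text{$i+1$ precedes $i$ in $\gamma$}\}.
\end{align*}
The order $\preceq_L$ is generated by the relations $\gamma \prec_L s_i\gamma$
for $i \notin \Des_L(\gamma)$, and $[\sigma,\rho]_L$ denotes an interval in it.
By \cite[Proposition~3.1.3]{BB}, $\gamma \preceq_L \gamma'$ if and only if
$\Inv(\gamma) \subseteq \Inv(\gamma')$.

For $I \subseteq [1,m-1]$, let $\SG_I$ be the subgroup generated by the $s_i$
with $i \in I$. Its longest element $w_I$ reverses each maximal interval $[a,b]$
with $[a,b-1] \subseteq I$. Let $w_0$ be the longest element of $\SG_m$.
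Comparing inversion sets gives
\begin{equation}\label{eq:parabolic}
\begin{aligned}
\gamma \preceq_L w_I &\iff \gamma \in \SG_I,\\
w_I \preceq_L \gamma &\iff I \subseteq \Des_R(\gamma),\\
\gamma \preceq_L w_0w_{I^{\mathrm c}} &\iff \Des_R(\gamma) \subseteq I.
\end{aligned}
\end{equation}

\subsection{The $0$-Hecke algebra and weak Bruhat interval modules}

The $\C$-algebra $H_m(0)$ has generators $\pi_1,\dots,\pi_{m-1}$, which satisfy
$\pi_i^2=\pi_i$ and the braid relations of $\SG_m$. It has a basis
$\{\pi_\gamma \mid \gamma \in \SG_m\}$, and $\pi_i\pi_\gamma$ equals
$\pi_\gamma$ if $i \in \Des_L(\gamma)$ and $\pi_{s_i\gamma}$ otherwise. For
$D \subseteq [1,m-1]$, let $\comp(D)$ be the composition of $m$ whose proper
partial sums form $D$. Let $\bfF_{\comp(D)}$ be the one-dimensional module on
which $\pi_i$ acts by $0$ for $i \in D$ and by $1$ for $i \notin D$. These are
all the irreducible modules \cite{Nor}. The characteristic $\ch([M])$ is the sum
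of the functions $F_\alpha$ over the composition factors $\bfF_\alpha$ of $M$.

For $\sigma \preceq_L \rho$, the module $\sfB(\sigma,\rho)$ of \cite{JKLO} has
basis $[\sigma,\rho]_L$ and action
\[
\pi_i\cdot\gamma =
\begin{cases}
\gamma & \text{if $i \in \Des_L(\gamma)$,}\\
s_i\gamma & \text{if $i \notin \Des_L(\gamma)$ and $s_i\gamma \in [\sigma,\rho]_L$,}\\
0 & \text{otherwise.}
\end{cases}
\]
It is a module because upper sets of $\preceq_L$ span left ideals of $H_m(0)$:
take the span of the $\pi_\gamma$ with $\gamma \succeq_L \sigma$, modulo those
with $\gamma \not\preceq_L \rho$. For the same reason, if
$\tau \in [\sigma,\rho]_L$, then killing the basis elements outside
$[\sigma,\tau]_L$ is a surjective homomorphism
$\pr\colon \sfB(\sigma,\rho) \to \sfB(\sigma,\tau)$.

\subsection{Projective modules}\label{subsec:proj}

A \emph{generalized composition} $\bal$ of $m$ is a list of positive integers
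$a_1,\dots,a_{k+1}$ with sum $m$, in which each of the $k$ separators is a comma
or a star $\star$. Its diagram has columns of lengths $a_1,\dots,a_{k+1}$, from
left to right. At a comma, the bottom box of the next column is immediately
right of the top box of the previous column. At a star, the next column is
strictly northeast of the previous one. Let $\SRT(\bal)$ be the set of bijective
fillings of this diagram by $[1,m]$ that increase along rows and down columns.
The module $\bfP_\bal$ has basis $\SRT(\bal)$. The generator $\pi_i$ fixes
$\scrT$ if $i$ is strictly above $i+1$, kills $\scrT$ if they share a row, and
exchanges them otherwise.

Suppose that $\bal$ has $t$ stars. Huang \cite[Theorem~3.3]{Hua} proved that
$\bfP_\bal$ is a direct sum of $2^t$ projective indecomposable modules. Each of
these is one-dimensional modulo its radical \cite{Nor}, so
\begin{equation}\label{eq:top}
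\dim \bfP_\bal/\rad(\bfP_\bal) = 2^t.
\end{equation}
Put $d_j := a_1+\dots+a_j$ and
\begin{equation}\label{eq:JK}
J := \{d_1,\dots,d_k\}^{\mathrm c},\qquad
K := J \cup \{d_j \mid \text{the $j$th separator is a star}\}.
\end{equation}
Let $\Phi(\scrT)$ be the word that lists the columns of $\scrT$ from left to
right, each from bottom to top. Then $\Phi$ is a bijection from $\SRT(\bal)$ to
$\{\gamma \mid J \subseteq \Des_R(\gamma) \subseteq K\}$, which is an interval
by \eqref{eq:parabolic}. The entry $i$ is strictly above $i+1$ exactly when
$i \in \Des_L(\Phi(\scrT))$. When it is not, exchanging $i$ and $i+1$ gives an
element of $\SRT(\bal)$ exactly when they lie in different rows. Hence, as
observed in \cite{JKLO}, we have an isomorphism
\begin{equation}\label{eq:Phi}
\Phi\colon \bfP_\bal \longrightarrow \sfB(w_J, w_0w_{K^{\mathrm c}}).
\end{equation}

A \emph{projective cover} is a surjective homomorphism from a projective module
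$P$ whose kernel is contained in $\rad(P)$.

\subsection{Increasing gapless tableaux}

We draw the Young diagram $\tyd(\lambda)$ with its longest row on top. The set
$\IGLT(\lambda)_m$ consists of the surjections $T\colon \tyd(\lambda) \to [1,m]$
that strictly increase along rows and down columns. Equivalently,
\begin{equation}\label{eq:incr}
T(x)<T(y) \quad\text{whenever $x \ne y$ and $x$ is weakly northwest of $y$.}
\end{equation}
We call the sets $T^{-1}(i)$ the \emph{blocks} of $T$, and write $T(A)$ for the
entry in a block $A$. By \eqref{eq:incr}, the boxes of $A$ run strictly from
southwest to northeast. Let $\Bot(A)$ be the first of them, $\Top(A)$ the last,
and $R(A)$ the smallest rectangle containing $A$.

An integer $i \in [1,m-1]$ belongs to the \emph{descent set} $\Des(T)$ if some
$i$ is strictly above some $i+1$. The remaining definitions of this subsection
are those of \cite{KY}. A descent $i$ is \emph{attacking} if some $i+1$ is
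immediately below an $i$, or some $i+1$ is weakly above $\Bot(T^{-1}(i))$. Let
$s_i\cdot T$ be the filling with all entries $i$ and $i+1$ interchanged, and set
\[
\pi_i\cdot T :=
\begin{cases}
T & \text{if $i \notin \Des(T)$,}\\
s_i\cdot T & \text{if $i$ is a non-attacking descent,}\\
0 & \text{if $i$ is an attacking descent.}
\end{cases}
\]
Until Theorem~\ref{thm:interval}, these are merely linear operators.

For a block $A$ with at least two boxes, let $\Gamma_A(T)$ be the lattice path
from the southwest corner of $R(A)$ to its northeast corner that divides the
entries of $R(A)$ smaller than $T(A)$ from the others. Here positions outside
$\tyd(\lambda)$ count as $\infty$. Two tableaux are \emph{equivalent} if they
give the same set of pairs $(\Gamma_A(T),A)$, and $\calE_{\lambda;m}$ is the set
of equivalence classes. From now on we fix $E \in \calE_{\lambda;m}$.

\section{Commutation classes of increasing gapless tableaux}\label{sec:blocks}

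In this section, we express the operators $\pi_i$ and the class $E$ through the
relative positions of blocks.

\begin{definition}
Let $A$ and $B$ be nonempty sets of boxes. We write $A \lhd B$ if each box of
$A$ is weakly below and strictly left of each box of $B$. We write $A \ll B$ if
each box of $A$ is strictly below and strictly left of each box of $B$. The pair
$\{A,B\}$ is \emph{separated} if $A \ll B$ or $B \ll A$.
\end{definition}

Both relations are strict partial orders, $A \ll B$ implies $A \lhd B$, and
\begin{equation}\label{eq:trans}
A \ll B \lhd C \quad\text{or}\quad A \lhd B \ll C
\qquad\Longrightarrow\qquad A \ll C.
\end{equation}

\begin{lemma}\label{lem:descent}
Let $T \in \IGLT(\lambda)_m$, $A=T^{-1}(i)$, and $B=T^{-1}(i+1)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $i \notin \Des(T)$ if and only if $A \lhd B$.
\item $i$ is a non-attacking descent of $T$ if and only if $B \ll A$.
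\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition $i \notin \Des(T)$ says that each box of $B$ is weakly above
each box of $A$. By \eqref{eq:incr}, it is then also strictly to the right.

(2) The ``if'' part is immediate. Let $i$ be a non-attacking descent, $x \in A$,
and $y \in B$. Then $y$ is strictly below $x$. If $y$ were weakly right of $x$,
then by \eqref{eq:incr} the box immediately below $x$ would contain $i+1$, and
$i$ would be attacking.
\end{proof}

Equivalent tableaux have the same blocks of size at least two, and hence the
same blocks. Let $\calB$ be the common set of blocks of the tableaux in $E$. A
\emph{labeling} is a bijection $\calB \to [1,m]$, which we also regard as a
filling of $\tyd(\lambda)$. For labelings $U$ and $V$, let $\Delta(U,V)$ be the
set of pairs $\{A,B\}$ that $U$ and $V$ put in opposite orders.

\begin{lemma}\label{lem:class}
Let $T \in E$. A labeling $U$ belongs to $E$ if and only if every pair in
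$\Delta(T,U)$ is separated.
\end{lemma}

\begin{proof}
Consider the following conditions on two distinct blocks:
\begin{enumerate}[label={\rm(\roman*)}]
\item a box of one is weakly northwest of a box of the other;
\item one of them meets the rectangle $R(A)$ of the other block $A$.
\end{enumerate}
By \eqref{eq:incr}, $U$ is increasing exactly when it agrees with $T$ on the
order of all pairs satisfying (i). The path $\Gamma_A(T)$ records precisely
which of the other blocks meeting $R(A)$ have entries smaller than $T(A)$, and a
one-box block $A$ has $R(A)=A$. So an increasing $U$ is equivalent to $T$
exactly when it agrees with $T$ on all pairs satisfying (ii).

It remains to see that a pair is non-separated exactly when it satisfies (i) or
(ii). Either condition clearly prevents separation. Suppose that $\{A,B\}$ is
not separated and that (i) fails. Then the boxes of $A \cup B$ run strictly from
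southwest to northeast, and neither block comes entirely before the other. Thus
a box of one lies between two boxes of the other, which gives (ii).
\end{proof}

In particular, for $T \in E$,
\begin{equation}\label{eq:swap}
s_i\cdot T \in E \iff \{T^{-1}(i),T^{-1}(i+1)\} \text{ is separated}.
\end{equation}
By Lemma~\ref{lem:descent}(2), each $\pi_i$ therefore preserves the span
$\bfG_E$ of $E$.

\section{Source and sink tableaux}\label{sec:source}

As in \cite{KY}, we call $T$ a \emph{source tableau} if it is not of the form
$\pi_i\cdot T'$ for a tableau $T' \ne T$. We call $T$ a \emph{sink tableau} if
no $\pi_i\cdot T$ is a tableau different from $T$. By
Lemma~\ref{lem:descent}(2) and \eqref{eq:swap},
\begin{equation}\label{eq:source}
\begin{aligned}
\text{$T$ is a source} &\iff \text{no $i$ satisfies } T^{-1}(i) \ll T^{-1}(i+1),\\
\text{$T$ is a sink} &\iff \text{no $i$ satisfies } T^{-1}(i+1) \ll T^{-1}(i).
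\end{aligned}
\end{equation}
The rest of the paper rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $S,T \in E$, where $S$ is a source tableau, and let $A,B$ be blocks with
$S(A)<S(B)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $T(A)>T(B)$, then $B \ll A$.
\item If $T(B)=T(A)+1$ and $A \lhd B$, then $S(B)=S(A)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $g := S(B)-S(A)$. Under the hypothesis of (1), the pair
$\{A,B\}$ is separated by Lemma~\ref{lem:class}, so (1) can fail only if
$A \ll B$. For $g=1$ this is excluded by \eqref{eq:source}, and (2) is trivial.

Let $g \ge 2$, and suppose that (1) or (2) fails. In both cases
\[
A \lhd B \quad\text{and}\quad T(B) \le T(A)+1.
\]
So each block $C$ with $S(A)<S(C)<S(B)$ satisfies $T(C)<T(A)$ or $T(C)>T(B)$.
By the induction hypothesis for (1), it satisfies $C \ll A$ or $B \ll C$.

Call a block $C$ \emph{low} if $C=A$ or $C \ll A$, and \emph{high} if $C=B$ or
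$B \ll C$. List the blocks from $A$ to $B$ in the order given by $S$. Every term
is low or high, the first is low, and the last is high. Hence some low block $C$
is immediately followed by a high block $D$. Since $g \ge 2$, we have
$(C,D) \ne (A,B)$, and so $C \ll D$ by \eqref{eq:trans}. This contradicts
\eqref{eq:source}.
\end{proof}

\begin{theorem}\label{thm:source}
The class $E$ has a unique source tableau $T_E$ and a unique sink tableau
$T'_E$. Moreover, a labeling $U$ belongs to $E$ if and only if
\begin{equation}\label{eq:between}
\Delta(T_E,U) \subseteq \Delta(T_E,T'_E).
\end{equation}
\end{theorem}

\begin{proof}
Choose $S \in E$ with the fewest pairs $A \ll B$ such that $S(A)<S(B)$. If
$S^{-1}(i) \ll S^{-1}(i+1)$, then $s_i\cdot S \in E$ has one such pair fewer.
Thus $S$ is a source. If two sources put some pair $\{A,B\}$ in opposite orders,
then Lemma~\ref{lem:key}(1) gives both $A \ll B$ and $B \ll A$. So the source is
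unique.

Transposing the diagram reverses $\ll$. By Lemma~\ref{lem:class} and
\eqref{eq:source}, it maps $E$ onto a class of the conjugate shape and
interchanges sources and sinks. Hence $E$ has a unique sink, and for $U \in E$
the transpose of Lemma~\ref{lem:key}(1) reads
\begin{equation}\label{eq:sink}
T'_E(A)<T'_E(B) \ \text{ and } \ U(A)>U(B) \quad\Longrightarrow\quad A \ll B.
\end{equation}

Let $U \in E$, and suppose that $T_E(A)<T_E(B)$ and $U(A)>U(B)$. Then $B \ll A$
by Lemma~\ref{lem:key}(1), so \eqref{eq:sink} forces $T'_E(A)>T'_E(B)$. This
proves \eqref{eq:between}. Conversely, by Lemma~\ref{lem:class}, all pairs in
$\Delta(T_E,T'_E)$ are separated, and so \eqref{eq:between} implies $U \in E$.
\end{proof}

\section{The weak Bruhat interval module structure of $\bfG_E$}\label{sec:interval}

In this section, we prove parts (1) and (3) of Theorem~\ref{thm:main}. Write
$\Des(T_E)=\{d_1<\dots<d_k\}$, and put $d_0:=0$, $d_{k+1}:=m$,
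$J:=\Des(T_E)^{\mathrm c}$, and $X_p:=T_E^{-1}(p)$. For $1 \le j \le k+1$,
Lemma~\ref{lem:descent}(1) gives a chain
\begin{equation}\label{eq:strip}
X_{d_{j-1}+1} \lhd X_{d_{j-1}+2} \lhd \dots \lhd X_{d_j}.
\end{equation}
We call the union $\tH_j$ of these blocks a \emph{strip}. By
Lemma~\ref{lem:key}(1),
\begin{equation}\label{eq:along}
\text{every $T \in E$ increases along each chain \eqref{eq:strip}.}
\end{equation}

The \emph{standardized reading word} $\sfread(U)$ of \cite{KY} lists the entries
of $U$ in $\tH_1,\dots,\tH_{k+1}$ in turn, reading each strip from right to left
and recording a repeated entry once. By \eqref{eq:strip},
\[
\sfread(U) = U(X_{w_J(1)})\,U(X_{w_J(2)})\cdots U(X_{w_J(m)}).
\]
We use this formula for all labelings $U$. It is a bijection from the labelings
to $\SG_m$, and $\sfread(s_i\cdot U)=s_i\,\sfread(U)$. Put
\[
\sigma := \sfread(T_E) = w_J \quad\text{and}\quad \rho := \sfread(T'_E).
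\]

\begin{lemma}\label{lem:image}
The map $\sfread$ is a bijection from $E$ onto $[\sigma,\rho]_L$.
\end{lemma}

\begin{proof}
Identify each block with the position at which it is read. Then $\Delta(T_E,U)$
is the symmetric difference of $\Inv(\sigma)$ and $\Inv(\sfread(U))$. The set
$\Inv(\sigma)$ consists of the pairs lying in a common strip, so
$\Inv(\sigma) \subseteq \Inv(\rho)$ by \eqref{eq:along}. Therefore
\eqref{eq:between} says that
$\Inv(\sigma) \subseteq \Inv(\sfread(U)) \subseteq \Inv(\rho)$.
\end{proof}

\begin{lemma}\label{lem:readdes}
For $T \in E$, we have $\Des_L(\sfread(T)) = \Des(T)^{\mathrm c}$.
\end{lemma}

\begin{proof}
Let $A=T^{-1}(i)$ and $B=T^{-1}(i+1)$. By Lemma~\ref{lem:descent}(1), we must
show that $B$ is read before $A$ if and only if $A \lhd B$.

If $T_E(B)<T_E(A)$, then both statements hold. Indeed, $A \ll B$ by
Lemma~\ref{lem:key}(1), and $B$ lies in an earlier strip than $A$ by
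\eqref{eq:along}.

If $T_E(A)<T_E(B)$, then $B$ is read before $A$ exactly when they lie in the
same strip. If they do, then $A \lhd B$ by \eqref{eq:strip}. Conversely, if
$A \lhd B$, then $T_E(B)=T_E(A)+1$ by Lemma~\ref{lem:key}(2). By
Lemma~\ref{lem:descent}(1), $T_E(A)$ is then not a descent of $T_E$, so $A$ and
$B$ lie in the same strip.
\end{proof}

For $T,T' \in E$, write $T \preceq_E T'$ if $\pi_\tau\cdot T=T'$ for some
$\tau \in \SG_m$. The first assertion of the next theorem makes this meaningful.

\begin{theorem}\label{thm:interval}
The operators $\pi_i$ make $\bfG_E$ an $H_m(0)$-module, and $\sfread$ extends
linearly to an isomorphism $\bfG_E \to \sfB(\sigma,\rho)$. It is also a poset
isomorphism from $(E,\preceq_E)$ onto $([\sigma,\rho]_L,\preceq_L)$.
\end{theorem}

\begin{proof}
Let $T \in E$ and $\gamma=\sfread(T)$. If $i \notin \Des(T)$, then $\pi_i$ fixes
both $T$ and $\gamma$ by Lemma~\ref{lem:readdes}. If $i \in \Des(T)$, then
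$i \notin \Des_L(\gamma)$, and $T^{-1}(i) \ll T^{-1}(i+1)$ is impossible. So
Lemma~\ref{lem:descent}(2), \eqref{eq:swap}, and Lemma~\ref{lem:image} give
\[
\text{$i$ is non-attacking} \iff s_i\cdot T \in E \iff s_i\gamma \in [\sigma,\rho]_L .
\]
Thus the linear bijection $\sfread$ commutes with every $\pi_i$. As
$\sfB(\sigma,\rho)$ is a module, so is $\bfG_E$.

In $\sfB(\sigma,\rho)$, an equality $\pi_\tau\cdot\gamma=\gamma'$ implies
$\gamma \preceq_L \gamma'$. Conversely, a saturated chain from $\gamma$ to
$\gamma'$ stays in the interval and spells a reduced word of such a $\tau$. This
proves the last assertion.
\end{proof}

It follows that $\bfG_{\lambda;m}=\bigoplus_{E \in \calE_{\lambda;m}}\bfG_E$ is
an $H_m(0)$-module.

\begin{proposition}\label{prop:ch}
We have $\ch([\bfG_{\lambda;m}])=U_{\lambda;m}$.
\end{proposition}

\begin{proof}
List a class $E$ as $T_1,T_2,\dots$ so that $|\Inv(\sfread(T_r))|$ weakly
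decreases. By Theorem~\ref{thm:interval}, the spans of the initial segments are
submodules. The $r$th successive quotient is $\bfF_{\comp(\Des(T_r))}$. Summing
over all classes gives the right-hand side of \eqref{eq:U}.
\end{proof}

\begin{example}\label{ex:class}
For $\lambda=(4,2,1)$ and $m=5$, consider
\[
T_E = \begin{ytableau} 1&2&3&4\\ 2&3\\ 5 \end{ytableau}
\ \xrightarrow{\ \pi_4\ }\
\begin{ytableau} 1&2&3&5\\ 2&3\\ 4 \end{ytableau}
\ \xrightarrow{\ \pi_3\ }\
\begin{ytableau} 1&2&4&5\\ 2&4\\ 3 \end{ytableau} = T'_E .
\]
The only separated pairs are $X_5 \ll X_3$ and $X_5 \ll X_4$, so these three
tableaux form a class. The strips are $X_1$, $X_2$, $X_3 \cup X_4$, and $X_5$.
The reading words are $12435$, $12534$, and $12543$, and they make up the
interval $[12435,12543]_L$.
\end{example}

\section{The projective cover of $\bfG_E$}\label{sec:cover}

We first recall $\bal_E$ and $\eta$ from \cite{KY}. The generalized composition
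$\bal_E$ has entries $a_j=d_j-d_{j-1}$. Its $j$th separator is a star exactly
when $\Bot(X_{d_{j-1}+1})$ is strictly right of $\Top(X_{d_{j+1}})$. These boxes
are the leftmost box of $\tH_j$ and the rightmost box of $\tH_{j+1}$. Since
$T_E$ is larger on $\tH_{j+1}$ than on $\tH_j$, \eqref{eq:incr} shows that
\begin{equation}\label{eq:star}
\text{the $j$th separator of $\bal_E$ is a star} \iff \tH_{j+1} \ll \tH_j .
\end{equation}
In Example~\ref{ex:class}, for instance, $\bal_E=(1,1,2)\star(1)$. The set $J$
attached to $\bal_E$ in \eqref{eq:JK} is the set $J$ of
Section~\ref{sec:interval}. Let $K$ be as in \eqref{eq:JK}, so that $\bal_E$ has
$t=|K \setminus J|$ stars.

For $\scrT \in \SRT(\bal_E)$, let $T_\scrT$ be the labeling that gives the
blocks of $\tH_j$, from left to right, the entries of the $j$th column of
$\scrT$ in increasing order.\footnote{In \cite{KY}, $T_\scrT$ is described box
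by box, an entry being repeated on passing from one connected component of
$\tH_j$ to the next. The two descriptions agree. For $p \in J$ we have
$X_p \lhd X_{p+1}$ but not $X_p \ll X_{p+1}$, so $\Top(X_p)$ and $\Bot(X_{p+1})$
are neighbors in a row, whereas two boxes of one block never share a row.}
Thus $\sfread(T_\scrT)=\Phi(\scrT)$. The linear map
$\eta\colon \bfP_{\bal_E} \to \bfG_E$ sends $\scrT$ to $T_\scrT$ if
$T_\scrT \in E$, and to $0$ otherwise.

\begin{lemma}\label{lem:K}
We have $\Des_R(\rho)=K$.
\end{lemma}

\begin{proof}
Since $w_J \preceq_L \rho$, we have $J \subseteq \Des_R(\rho)$. The blocks read
at positions $d_j$ and $d_j+1$ are $A=X_{d_{j-1}+1}$ and $B=X_{d_{j+1}}$. If
$d_j \in \Des_R(\rho)$, then $B \ll A$ by Lemma~\ref{lem:key}(1), so the $j$th
separator is a star.

Conversely, suppose that it is a star. In the order given by $T_E$, move the
blocks of $\tH_{j+1}$ past those of $\tH_j$. By \eqref{eq:star} this reverses
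only separated pairs, so it produces some $T \in E$ with $T(A)>T(B)$. Hence
$d_j \in \Des_R(\sfread(T)) \subseteq \Des_R(\rho)$.
\end{proof}

\begin{theorem}\label{thm:cover}
The map $\eta\colon \bfP_{\bal_E} \to \bfG_E$ is a projective cover.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:K} and \eqref{eq:parabolic},
$\rho \in [w_J,w_0w_{K^{\mathrm c}}]_L$. By Lemma~\ref{lem:image}, $\eta$ is the
composite
\[
\bfP_{\bal_E} \xrightarrow{\ \Phi\ } \sfB(w_J,w_0w_{K^{\mathrm c}})
\xrightarrow{\ \pr\ } \sfB(w_J,\rho) \xrightarrow{\ \sfread^{-1}\ } \bfG_E ,
\]
so it is a surjective homomorphism.

Let $J \subseteq I \subseteq K$. Then $w_J \preceq_L w_I \preceq_L \rho$ by
Lemma~\ref{lem:K} and \eqref{eq:parabolic}, so $\sfB(w_J,w_I)$ is a quotient of
$\bfG_E$. Its basis is $\{\gamma \in \SG_I \mid w_J \preceq_L \gamma\}$. For
$i \in I$, the generator $\pi_i$ sends each basis element to a basis element.
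For $i \notin I$, it acts by zero, because $i \notin \Des_L(\gamma)$ and
$s_i\gamma \notin \SG_I$ for all $\gamma \in \SG_I$. Taking the sum of the
coefficients is therefore a surjective homomorphism
$\sfB(w_J,w_I) \to \bfF_{\comp(I^{\mathrm c})}$.

As $I$ varies, we obtain $2^t$ pairwise non-isomorphic irreducible quotients of
$\bfG_E$. Hence $\dim \bfG_E/\rad(\bfG_E) \ge 2^t$. By \eqref{eq:top}, the
surjection
\[
\bfP_{\bal_E}/\rad(\bfP_{\bal_E}) \longrightarrow \bfG_E/\rad(\bfG_E)
\]
induced by $\eta$ must be injective. Thus
$\ker(\eta) \subseteq \rad(\bfP_{\bal_E})$.
\end{proof}

Together with \eqref{eq:Phi}, this proves part (4) and completes the proof of
Theorem~\ref{thm:main}.

\section{Further avenues}

(1) The only property of $\tyd(\lambda)$ used above is that it contains the
rectangle spanned by any two of its boxes, one weakly northwest of the other.
Skew diagrams share this property. Theorem~\ref{thm:main} and its proof
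therefore remain valid for skew shapes, if $U_{\lambda;m}$ is defined by
\eqref{eq:U} and $\Gamma_A(T)$ is replaced by the set of boxes in $R(A)$ with
entries smaller than $T(A)$.

\medskip

(2) Apart from the description of the classes, Lemma~\ref{lem:key} needs only
two nested strict partial orders satisfying \eqref{eq:trans}. It would be
interesting to know which other tableau modules arise from such a pair of
orders. The modules of set-valued tableaux in \cite{Kim2} are a natural first
case.

\end{document}
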